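\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tcN}{\tilde{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\tH}{{}^{t}\!H}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cohg}{\mathsf{Coh}^G}
\newcommand{\Cohgm}{\mathsf{Coh}^{G \times \Gm}}
\newcommand{\Pcohg}{\mathsf{PCoh}^G}
\newcommand{\Pcohgm}{\mathsf{PCoh}^{G \times \Gm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
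\DeclareMathOperator{\cRHom}{\mathit{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rind}{\mathit{R}ind}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\dom}{\mathsf{dom}}
\DeclareMathOperator{\real}{\mathsf{real}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Perverse coherent sheaves via free resolutions]{Perverse coherent sheaves on the nilpotent cone\\ via truncated free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Bezrukavnikov and Achar: equivariant perverse coherent sheaves on the nilpotent cone form a quasi-hereditary category, and this category has the same bounded derived category as equivariant coherent sheaves. Both proofs rest on truncating a free resolution. They work in every good characteristic, with or without a grading.
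\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sect:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Bbbk$ be an algebraically closed field, and let $\cN$ be the nilpotent cone of a simply connected semisimple $\Bbbk$-group $G$. Assume that the characteristic of $\Bbbk$ is zero or good for $G$. The group $G \times \Gm$ acts on $\cN$ by conjugation and scaling, and $\Db\Cohgm(\cN)$ carries a perverse $t$-structure~\cite{bez:pc, ab}, with heart $\Pcohgm(\cN)$. Dropping $\Gm$ gives a category $\Pcohg(\cN)$. The aim of this note is to give simple proofs of the following two results.

\begin{thm}\label{thm:qhered}
The category $\Pcohgm(\cN)$ is graded quasi-hereditary, and the category $\Pcohg(\cN)$ is quasi-hereditary.
\end{thm}

\begin{thm}\label{thm:dereq}
The realization functors
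\[
\Db\Pcohgm(\cN) \to \Db\Cohgm(\cN), \qquad \Db\Pcohg(\cN) \to \Db\Cohg(\cN)
\]
are equivalences of categories.
\end{thm}

In characteristic zero, the ungraded statements are due to Bezrukavnikov~\cite{bez:qes, bez:psaf}. Theorem~\ref{thm:qhered} and the graded half of Theorem~\ref{thm:dereq} are the main results of Achar's paper~\cite{a:pcs}. The ungraded half is Conjecture~1.3 of that paper; it was later deduced from the graded half in~\cite[\S 2.2]{a:notes}.

In~\cite{bez:qes, a:pcs}, Theorem~\ref{thm:qhered} is proved by gluing a second $t$-structure out of a quasi-exceptional set and identifying it with the perverse one. For this, one has to know that the Andersen--Jantzen sheaves generate the derived category, and the proof of that fact in~\cite{a:pcs} calls on the syzygy theorem, the classification of simple perverse coherent sheaves, and resolutions of all nilpotent orbit closures. Theorem~\ref{thm:dereq} is then obtained in~\cite{a:pcs} by using the grading to construct projective objects in a family of Serre subcategories. The proof in~\cite{bez:psaf} passes through the affine flag variety of the dual group.

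None of these steps is needed here. Our starting point is that the \emph{free sheaves} $\cO_\cN \otimes V$, with $V$ a representation, are perverse. Resolve a perverse coherent sheaf by free sheaves, and discard the terms of negative degree. What remains is again perverse, and it maps onto the original object. A slight variant of this remark proves Theorem~\ref{thm:dereq} in a few lines, with no appeal to Theorem~\ref{thm:qhered}, to the grading, or to the structure theory of $G$. Cutting the resolution one step further to the left shows that the free sheaves generate the perverse heart under kernels, cokernels, and extensions. Theorem~\ref{thm:qhered} then reduces to checking Schur's lemma for the expected simple objects.

Several ingredients are known, and we reprove them for the reader's convenience. The abstract equivalence in Section~\ref{sect:trunc} is a form of the tilting theorem of Happel--Reiten--Smal{\o}~\cite{hrs}, as generalized in~\cite[\S 5]{fmt} and~\cite[Theorem~1.7]{fms}; see~\cite{pv} for related results over commutative rings. Approximation by bounded complexes of free sheaves is used in~\cite{bez:psaf} to compare functors. Lemma~\ref{lem:bricks} is Ringel's ``simplification''~\cite{rin}. The computations in Section~\ref{sect:aj} are shortened versions of those in~\cite[\S 3]{bez:qes} and~\cite[\S 5]{a:pcs}. Our contribution is the observation that truncation of free resolutions replaces the rest of both proofs.

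Sections~\ref{sect:prelim} and~\ref{sect:trunc} contain the homological algebra. In Section~\ref{sect:notation} we fix notation and list the geometric facts that we take from the literature. Section~\ref{sect:aj} treats Andersen--Jantzen sheaves, and Section~\ref{sect:proofs} completes the proofs. A reader interested only in Theorem~\ref{thm:dereq} needs just Lemmas~\ref{lem:efface}, \ref{lem:trunc}, and~\ref{lem:free} and Theorem~\ref{thm:abstract}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categorical preliminaries}
\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Realization functors}
\label{subsect:real}

Let $\fC$ be a skeletally small abelian category, and put $\fD = \Db\fC$. Let $(\fD^{\le 0}, \fD^{\ge 0})$ be a bounded $t$-structure on $\fD$, with heart $\fA$ and cohomology functors $\tH^i$. The symbol $H^i$ is reserved for ordinary cohomology, and $\Hom^i(X,Y)$ stands for $\Hom_\fD(X,Y[i])$. The inclusion of $\fA$ extends to a triangulated functor $\real: \Db\fA \to \fD$; see~\cite[\S 3.1]{bbd} and~\cite[Appendix]{bei}. The next lemma is the standard effaceability criterion from those sources.

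\begin{lem}\label{lem:efface}
Suppose that for all $X, Y \in \fA$, all $n \ge 1$, and all $f \in \Hom^n(X,Y)$, there is an epimorphism $g: Z \to X$ in $\fA$ with $f \circ g = 0$. Then $\real$ is an equivalence.
\end{lem}
\begin{proof}
Since $\fA$ generates both triangulated categories, it is enough to show that the maps $\theta^n: \Ext^n_\fA(X,Y) \to \Hom^n(X,Y)$ are bijective. This is clear for $n \le 0$. Let $n \ge 1$, and assume it for $n-1$. For any epimorphism $Z \to X$ in $\fA$, the long exact sequences show that $\theta^n$ restricts to a bijection
\[
\ker\bigl(\Ext^n_\fA(X,Y) \to \Ext^n_\fA(Z,Y)\bigr) \to \ker\bigl(\Hom^n(X,Y) \to \Hom^n(Z,Y)\bigr).
\]
As $Z \to X$ varies, the left-hand sides exhaust $\Ext^n_\fA(X,Y)$ by Yoneda's description of $\Ext$, and the right-hand sides exhaust $\Hom^n(X,Y)$ by assumption. So $\theta^n$ is bijective.
\end{proof}

\subsection{Wide subcategories}

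A strictly full additive subcategory $\fW \subset \fA$ is called \emph{wide} if it is closed under kernels, cokernels, and extensions. In that case, the long exact cohomology sequence shows that
\begin{equation}\label{eqn:wide}
\{ F \in \fD \mid \text{$\tH^i(F) \in \fW$ for all $i$} \} \quad\text{is a triangulated subcategory of $\fD$.}
\end{equation}
For a class $\cX$ of objects of $\fA$, let $\Filt(\cX)$ consist of the objects that have a finite filtration whose subquotients are isomorphic to members of $\cX$.

\begin{lem}[Ringel~\cite{rin}]\label{lem:bricks}
Let $\cX$ be a class of nonzero objects of $\fA$ such that every nonzero morphism between members of $\cX$ is an isomorphism. Then $\Filt(\cX)$ is wide. If $\Filt(\cX) = \fA$, then every object of $\fA$ has finite length, and the simple objects are, up to isomorphism, the members of $\cX$.
\end{lem}
\begin{proof}
Closure under extensions is clear. Let $f: X \to Y$ be a morphism between filtered objects. We show that $\ker f$ and $\cok f$ lie in $\Filt(\cX)$ by induction on the length of the filtration of $X$, the case $X = 0$ being trivial. Let $S \subset X$ be the first step of that filtration, and let $\bar f: X/S \to Y/f(S)$ be the induced map.

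If $f(S) = 0$, then $\cok f \cong \cok \bar f$, and $\ker f$ is an extension of $\ker \bar f$ by $S$. Otherwise, let $Y_j$ be the first step of the filtration of $Y$ that contains $f(S)$. The map $S \to Y_j/Y_{j-1}$ is nonzero, hence an isomorphism. Thus $f|_S$ is injective and $Y_j = f(S) \oplus Y_{j-1}$. It follows that $Y/f(S) \in \Filt(\cX)$, and that $f$ and $\bar f$ have isomorphic kernels and cokernels. In either case, induction applies to $\bar f$.

Suppose now that $\Filt(\cX) = \fA$. A nonzero subobject of $S \in \cX$ contains a copy of some $S' \in \cX$, and the inclusion $S' \to S$ must be an isomorphism. So $S$ is simple, and the remaining claims follow.
\end{proof}

\subsection{Quasi-hereditary categories}

In a category with an automorphism $\la 1\ra$, called the \emph{Tate twist}, we put $\uHom(X,Y) = \bigoplus_{n \in \Z} \Hom(X, Y\la n\ra)$, and we define $\uHom^i$ and $\uExt^i$ in the same way. Let $I$ be a partially ordered set in which each element has finitely many elements below it.

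\begin{defn}\label{defn:qhered}
Let $\fA$ be an abelian category with a Tate twist, in which every object has finite length. Assume that the objects $\Sigma_s\la n\ra$, for $(s,n) \in I \times \Z$, form a complete and irredundant list of simple objects. We call $\fA$ \emph{graded quasi-hereditary} if for each $s \in I$ there are a \emph{standard object} $\Delta_s$ and a \emph{costandard object} $\nabla^s$, with maps $\Delta_s \twoheadrightarrow \Sigma_s \hookrightarrow \nabla^s$, such that:
\begin{enumerate}
\item All composition factors of $\ker(\Delta_s \to \Sigma_s)$ and of $\cok(\Sigma_s \to \nabla^s)$ have the form $\Sigma_t\la n\ra$ with $t < s$.\label{it:qh-factors}
\item If $t \not\ge s$, then $\uExt^i(\Delta_s, \Sigma_t) = \uExt^i(\Sigma_t, \nabla^s) = 0$ for $i = 0, 1$.\label{it:qh-ext}
\end{enumerate}
Omitting all Tate twists gives the notion of a \emph{quasi-hereditary} category.
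\end{defn}

This is the sense in which the term is used in~\cite{bez:qes} and~\cite[Definition~2.3]{a:pcs}. (The condition printed as $t \not> s$ in the latter must be read as $t \not\ge s$, since $\Hom(\Delta_s,\Sigma_s) \ne 0$.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derived equivalences from truncated resolutions}
\label{sect:trunc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the setting of Section~\ref{subsect:real}. Throughout this section, $\fE \subset \fC$ is a full additive subcategory, and we assume the following.
\begin{enumerate}
\item[(E1)] Every object of $\fC$ is a quotient of an object of $\fE$.
\item[(E2)] $\fE \subset \fA$.
\item[(E3)] $\fC \subset \fD^{\le 0}$.
\end{enumerate}

\begin{lem}\label{lem:trunc}
For any $F \in \fD$ and $m \in \Z$, there is a distinguished triangle
\[
E \to F \to R \to
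\]
such that $E$ is a bounded complex of objects of $\fE$, $E \in \fD^{\ge m}$, and $R \in \fD^{\le m-1}$.
\end{lem}
\begin{proof}
By (E1), there is a quasi-isomorphism $P^\bullet \to F$, where $P^\bullet$ is a bounded-above complex of objects of $\fE$. Let $E$ be the subcomplex $P^m \to P^{m+1} \to \cdots$, and let $R$ be the cone of $E \to F$. The object $E$ is an iterated extension of the $P^i[-i]$ with $i \ge m$, so $E \in \fD^{\ge m}$ by (E2). The bounded complex $R$ is quasi-isomorphic to $P^\bullet/E$. It is therefore an iterated extension of the $H^i(R)[-i]$ with $i < m$, and $R \in \fD^{\le m-1}$ by (E3).
\end{proof}

\begin{prop}\label{prop:generate}
If a wide subcategory $\fW \subset \fA$ contains $\fE$, then $\fW = \fA$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:trunc} to $F \in \fA$, with $m = -1$. Since $R \in \fD^{\le -2}$, we have $F \cong \tH^0(E)$. This object lies in $\fW$ by~\eqref{eqn:wide}.
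\end{proof}

\begin{thm}\label{thm:abstract}
The functor $\real: \Db\fA \to \fD$ is an equivalence.
\end{thm}
\begin{proof}
Let $X, Y \in \fA$ and $n \ge 1$. Complete a given morphism $f: X \to Y[n]$ to a distinguished triangle
\[
F \to X \overset{f}{\to} Y[n] \to.
\]
Because $Y[n] \in \fD^{\le -1}$, we have $F \in \fD^{\le 0}$, and $\tH^0(F) \to X$ is an epimorphism. Apply Lemma~\ref{lem:trunc} to $F$, with $m = 0$. Because $R \in \fD^{\le -1}$, we likewise have $E \in \fD^{\le 0}$, and $\tH^0(E) \to \tH^0(F)$ is an epimorphism. But $E$ also lies in $\fD^{\ge 0}$. Thus $E \in \fA$, and the composition $g: E \to F \to X$ is an epimorphism in $\fA$ with $f \circ g = 0$. Lemma~\ref{lem:efface} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation for the nilpotent cone}
\label{sect:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

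From now on we write out the graded case only. For the ungraded case, delete $\Gm$ and all Tate twists; no other change is required.

\subsection{Weights and representations}

Choose a maximal torus and a Borel subgroup $T \subset B \subset G$. Let $U$ be the unipotent radical of $B$, and $\fu$ its Lie algebra. We take the roots of $\fu$ to be negative. Let $\Lambda \supset \Lambda^+$ be the sets of weights and of dominant weights, and let $\rho \in \Lambda$ be half the sum of the positive roots. Write $\mu \le \lambda$ if $\lambda - \mu$ is a sum of positive roots. Each dominant weight has finitely many dominant weights below it, so we may argue by induction on $\Lambda^+$. Let $W$ be the Weyl group, with longest element $w_0$, and let $\dom(\nu)$ be the dominant weight in $W\nu$.

Let $\Bbbk_\nu$ be the one-dimensional $B$-module of weight $\nu$. For $\lambda \in \Lambda^+$, let $L(\lambda)$ be the simple $G$-module of highest weight $\lambda$. Its weights $\nu$ satisfy $\dom(\nu) \le \lambda$, and the projection onto its highest weight space is a surjection of $B$-modules $L(\lambda) \to \Bbbk_\lambda$.

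As in~\cite{a:pcs}, $z \in \Gm$ acts on $\cN$ and $\fu$ by multiplication by $z^2$, so that linear functions have degree $-2$. The Tate twist of a graded module is given by $(M\la m\ra)_n = M_{n-m}$. Modules for $G$ or $B$ are placed in degree $0$.

\subsection{The Springer resolution}

Let $\pi: \tcN = G \times^B \fu \to \cN$ be the Springer resolution. We use the following classical facts.
\begin{enumerate}
\item[(G1)] The affine variety $\cN$ has finitely many $G$-orbits, all of even codimension. The map $\pi$ is proper, and $2\dim \pi^{-1}(x) \le \codim (G \cdot x)$ for every closed point $x \in \cN$~\cite[Theorem~10.11]{jan:nort}.
\item[(G2)] The variety $\cN$ is Gorenstein, and $R\pi_*\cO_{\tcN} \cong \cO_\cN$~\cite[Theorem~5.3.2]{bk}.
\end{enumerate}
In particular, $\D = \cRHom({-},\cO_\cN)$ is an involutive antiequivalence of $\Db\Cohgm(\cN)$. The canonical bundle of $\tcN$ is a Tate twist of $\cO_{\tcN}$, since the weights of $\fu$ are opposite to those of the tangent space of $G/B$ at the base point. By (G2) and Grothendieck duality, the canonical sheaf of $\cN$ is the same twist of $\cO_\cN$. Hence $\pi^!\cO_\cN \cong \cO_{\tcN}$, and
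\begin{equation}\label{eqn:duality}
\D R\pi_*\cF \cong R\pi_*\cRHom(\cF, \cO_{\tcN}).
\end{equation}

A finitely generated graded $B$-equivariant $\Bbbk[\fu]$-module $M$ determines a sheaf $\tilde M \in \Cohgm(\tcN)$. The functor $M \mapsto \tilde M$ is exact, and
\begin{equation}\label{eqn:sections}
R\Gamma(\cN, R\pi_*\tilde M) \cong \Rind_B^G M.
\end{equation}

\subsection{Perverse coherent sheaves}

Put $\fC = \Cohgm(\cN)$ and $\fD = \Db\fC$. By~\cite{bez:pc, ab}, the categories
\[
\fD^{\le 0} = \{ F \in \fD \mid \text{$\codim \supp H^i(F) \ge 2i$ for all $i$} \}, \qquad \fD^{\ge 0} = \D(\fD^{\le 0})
\]
form a bounded $t$-structure, where the empty set has infinite codimension. Its heart is $\fA = \Pcohgm(\cN)$. The existence of this $t$-structure is all that we use from the theory of perverse coherent sheaves.

Let $\fE \subset \fC$ be the category of \emph{free sheaves}, that is, finite direct sums of sheaves $\cO_\cN \otimes V\la n\ra$ with $V$ a finite-dimensional $G$-module.

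\begin{lem}\label{lem:free}
Conditions \textup{(E1)--(E3)} hold.
\end{lem}
\begin{proof}
Since $\cN$ is affine, an object of $\fC$ is generated by a finite-dimensional $(G \times \Gm)$-stable space of global sections. This gives (E1). Condition (E3) is immediate from the definition of $\fD^{\le 0}$. It implies (E2), because $\D$ preserves $\fE$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Andersen--Jantzen sheaves}
\label{sect:aj}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a finite-dimensional $B$-module $V$, put $A(V) = R\pi_*\tilde M$, where $M = \Bbbk[\fu] \otimes V$. The objects $A(\nu) = A(\Bbbk_\nu)$ are the \emph{Andersen--Jantzen sheaves}. For $\lambda \in \Lambda^+$, let $\fD_{<\lambda}$ be the strictly full triangulated subcategory of $\fD$ generated by the $A(\nu)\la n\ra$ with $\dom(\nu) < \lambda$ and $n \in \Z$. Define $\fD_{\le\lambda}$ and $\fD_{\not\ge\lambda}$ similarly.

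\begin{lem}\label{lem:aj}
The functor $A$ takes values in $\fA$ and is exact, and $\D A(V) \cong A(V^*)$. If $V$ is a $G$-module, then $A(V) \cong \cO_\cN \otimes V$.
\end{lem}
\begin{proof}
The two isomorphisms come from~\eqref{eqn:duality} and from (G2) with the projection formula, respectively. By the theorem on formal functions, $H^i(A(V))$ vanishes at $x$ if $i > \dim \pi^{-1}(x)$. So (G1) gives $A(V) \in \fD^{\le 0}$. The same holds for $A(V^*)$, and hence $A(V) \in \fA$. Finally, $A$ sends short exact sequences to distinguished triangles, so it is exact.
\end{proof}

In particular, $A(V)$ has a filtration in $\fA$ whose subquotients are the $A(\nu)$, with $\nu$ running over the weights of $V$. The argument for the next lemma goes back to Demazure~\cite{dem}; we follow~\cite[\S 3]{bez:qes} and~\cite[Lemma~5.3]{a:pcs}.

\begin{lem}\label{lem:demazure}
Let $\lambda \in \Lambda^+$ and $\nu \in W\lambda$, and let $\ell$ be the least length of an element of $W$ taking $\lambda$ to $\nu$. There is a morphism $A(\nu) \to A(\lambda)\la -2\ell\ra$ whose cone lies in $\fD_{<\lambda}$.
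\end{lem}
\begin{proof}
By the octahedral axiom, morphisms with cone in $\fD_{<\lambda}$ are closed under composition. A reduced expression for a shortest element taking $\lambda$ to $\nu$ leads from $\lambda$ to $\nu$ in $\ell$ steps $\eta \mapsto s_\alpha\eta$, where $\alpha$ is a simple root and $n = \alpha^\vee(\eta) > 0$. It is therefore enough to construct, for each such step, a morphism $A(s_\alpha\eta) \to A(\eta)\la -2\ra$ with cone in $\fD_{<\lambda}$.

Let $P \supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let $\fu_P \subset \fu$ be the Lie algebra of its unipotent radical. Consider the $B$-module
\[
Q = (\ind_B^P \Bbbk_{\eta - \rho}) \otimes \Bbbk_{\rho - \alpha}.
\]
By~\cite[II.5.2]{jan:rag}, its weights are $\eta - \alpha, \ldots, \eta - n\alpha = s_\alpha\eta$, each with multiplicity one. The same reference gives $\Rind_B^P \Bbbk_{\rho-\alpha} = 0$, since $\alpha^\vee(\rho - \alpha) = -1$. As $\Bbbk[\fu_P]$ is a $P$-module, the tensor identity~\cite[I.4.8]{jan:rag} shows that $\Rind_B^P(\Bbbk[\fu_P] \otimes Q) = 0$, and hence that $\Rind_B^G(\Bbbk[\fu_P] \otimes Q) = 0$.

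The hyperplane $\fu_P \subset \fu$ is cut out by a linear form of weight $\alpha$, so there is an exact sequence
\[
0 \to \Bbbk[\fu] \otimes Q \otimes \Bbbk_\alpha\la -2\ra \to \Bbbk[\fu] \otimes Q \to \Bbbk[\fu_P] \otimes Q \to 0.
\]
By~\eqref{eqn:sections} and the affineness of $\cN$, it induces an isomorphism $A(Q \otimes \Bbbk_\alpha)\la -2\ra \cong A(Q)$. Now $\Bbbk_{s_\alpha\eta}$ is a submodule of $Q$, and $\Bbbk_\eta$ is a quotient of $Q \otimes \Bbbk_\alpha$. We obtain morphisms
\[
A(s_\alpha\eta) \hookrightarrow A(Q) \cong A(Q \otimes \Bbbk_\alpha)\la -2\ra \twoheadrightarrow A(\eta)\la -2\ra.
\]
The cokernel of the first and the kernel of the last are filtered by twists of the $A(\eta - j\alpha)$ with $0 < j < n$. These weights lie strictly between $\eta$ and $s_\alpha\eta$ on an $\alpha$-string, so $\dom(\eta - j\alpha) < \lambda$. Thus the composition has its cone in $\fD_{<\lambda}$.
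\end{proof}

\begin{prop}\label{prop:orth}
Let $\lambda \in \Lambda^+$.
\begin{enumerate}
\item The space $\uHom(A(\lambda), A(\lambda))$ is one-dimensional, spanned by the identity.\label{it:end}
\item If $F \in \fD_{\not\ge\lambda}$, then $\uHom^i(F, A(\lambda)) = \uHom^i(A(w_0\lambda), F) = 0$ for all $i$.\label{it:orth}
\end{enumerate}
\end{prop}
\begin{proof}
Write $h^i(F) = \uHom^i(F, A(\lambda))$. For $\mu \in \Lambda^+$, adjunction and~\eqref{eqn:sections} give
\[
h^i(A(L(\mu))) \cong \Ext^i_B(L(\mu), \Bbbk[\fu] \otimes \Bbbk_\lambda) \cong H^i(U, L(\mu)^* \otimes \Bbbk[\fu] \otimes \Bbbk_\lambda)^T.
\]
The last group is computed by the zero weight space of the Hochschild complex, whose terms are $L(\mu)^* \otimes \Bbbk[\fu] \otimes \Bbbk_\lambda \otimes \Bbbk[U]^{\otimes i}$. All weights of these terms are${}\ge \lambda - \mu$. Therefore
\begin{equation}\label{eqn:free-van}
h^i(A(L(\mu))) = 0 \qquad\text{for all $i$, if $\mu \not\ge \lambda$.}
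\end{equation}
For $\mu = \lambda$ and $i = 0$, the zero weight space is a line. It is spanned by the $B$-module map $L(\lambda) \to \Bbbk_\lambda \subset \Bbbk[\fu] \otimes \Bbbk_\lambda$, so $\dim h^0(A(L(\lambda))) = 1$.

\eqref{it:end} It follows that $A(\lambda) \ne 0$. Moreover, the epimorphism $A(L(\lambda)) \to A(\lambda)$ embeds $h^0(A(\lambda))$ in the one-dimensional space $h^0(A(L(\lambda)))$.

\eqref{it:orth} We show by induction on the dominant weight $\mu \not\ge \lambda$ that every $h^i$ vanishes on $\fD_{\le\mu}$. By induction, every $h^i$ vanishes on $\fD_{<\mu}$. Lemma~\ref{lem:demazure} then gives
\begin{equation}\label{eqn:orbit}
h^i(A(\nu)) \cong h^i(A(\mu)) \qquad\text{for all $\nu \in W\mu$ and all $i$.}
\end{equation}
Let $K$ be the kernel of $L(\mu) \to \Bbbk_\mu$. By~\eqref{eqn:free-van}, we have $h^i(A(\mu)) \cong h^{i-1}(A(K))$. The object $A(K)$ is filtered by various $A(\nu)$ with $\dom(\nu) \le \mu$. So if $h^{i-1}(A(\mu)) = 0$, then $h^{i-1}(A(K)) = 0$ by~\eqref{eqn:orbit}, and hence $h^i(A(\mu)) = 0$. But $h^i(A(\mu)) = 0$ for $i < 0$, since $A(\mu)$ and $A(\lambda)$ lie in $\fA$. Thus $h^i(A(\mu)) = 0$ for all $i$, and~\eqref{eqn:orbit} completes the induction.

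This proves the first vanishing statement. For the second, Lemma~\ref{lem:aj} shows that $\uHom^i(A(w_0\lambda), F) \cong \uHom^i(\D F, A(-w_0\lambda))$ and that $\D F \in \fD_{\not\ge -w_0\lambda}$. Now apply the first statement to the dominant weight $-w_0\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems}
\label{sect:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\lambda \in \Lambda^+$, let $\delta_\lambda$ be the least length of an element of $W$ taking $\lambda$ to $w_0\lambda$. With the normalization of~\cite{a:pcs}, set
\begin{equation}\label{eqn:std}
\Delta_\lambda = A(w_0\lambda)\la \delta_\lambda\ra, \qquad \nabla^\lambda = A(\lambda)\la -\delta_\lambda\ra.
\end{equation}
Lemma~\ref{lem:demazure} provides a morphism $\iota_\lambda: \Delta_\lambda \to \nabla^\lambda$ with cone in $\fD_{<\lambda}$. Let $\Sigma_\lambda = \im \iota_\lambda$, the image being taken in $\fA$.

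\begin{lem}\label{lem:schur}
The space $\Hom(\Sigma_\lambda\la m\ra, \Sigma_\mu\la n\ra)$ is one-dimensional if $(\lambda,m) = (\mu,n)$, and is zero otherwise.
\end{lem}
\begin{proof}
This space embeds in $\Hom(\Delta_\lambda\la m\ra, \nabla^\mu\la n\ra)$. If $\lambda \ne \mu$, then $\lambda \not\ge \mu$ or $\mu \not\ge \lambda$, so the latter space vanishes by Proposition~\ref{prop:orth}\eqref{it:orth}. The same result, applied to the cone of $\iota_\lambda$, shows that composition with $\iota_\lambda$ is an isomorphism
\[
\uHom(\nabla^\lambda, \nabla^\lambda) \to \uHom(\Delta_\lambda, \nabla^\lambda).
\]
By Proposition~\ref{prop:orth}\eqref{it:end}, the right-hand side is one-dimensional and spanned by $\iota_\lambda$. In particular $\Sigma_\lambda \ne 0$, and the lemma follows.
\end{proof}

The next statement is a precise form of Theorem~\ref{thm:qhered}.

\begin{thm}\label{thm:main}
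The category $\fA = \Pcohgm(\cN)$ is graded quasi-hereditary with respect to $(\Lambda^+,\le)$. Its simple objects are the $\Sigma_\lambda\la n\ra$, and its standard and costandard objects are given by~\eqref{eqn:std}. The ungraded analogue holds for $\Pcohg(\cN)$.
\end{thm}
\begin{proof}
Put $\fW = \Filt\{ \Sigma_\mu\la n\ra \mid \mu \in \Lambda^+,\ n \in \Z \}$. Define $\fW_{<\lambda}$ and $\fW_{\le\lambda}$ in the same way, allowing only $\mu < \lambda$ or $\mu \le \lambda$. By Lemmas~\ref{lem:schur} and~\ref{lem:bricks}, all these categories are wide. We prove the following by induction on $\lambda \in \Lambda^+$:
\begin{enumerate}
\item[(a)] $\ker \iota_\lambda$ and $\cok \iota_\lambda$ lie in $\fW_{<\lambda}$;
\item[(b)] $A(\nu) \in \fW_{\le\lambda}$ for all $\nu \in W\lambda$;
\item[(c)] $\Sigma_\lambda \in \fD_{\le\lambda}$.
\end{enumerate}
By (b) for smaller weights and~\eqref{eqn:wide}, we have $\tH^i(F) \in \fW_{<\lambda}$ for all $F \in \fD_{<\lambda}$ and all $i$. Hence each morphism $A(\nu) \to A(\lambda)\la -2\ell\ra$ of Lemma~\ref{lem:demazure} has its kernel and cokernel in $\fW_{<\lambda}$. The case $\nu = w_0\lambda$ is (a). The exact sequence
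\[
0 \to \Sigma_\lambda \to \nabla^\lambda \to \cok \iota_\lambda \to 0
\]
now shows that $A(\lambda) \in \fW_{\le\lambda}$, and (b) follows because $\fW_{\le\lambda}$ is wide. The same sequence gives (c), since $\fW_{<\lambda} \subset \fD_{<\lambda}$ by (c) for smaller weights.

By Lemma~\ref{lem:aj}, every free sheaf is filtered by twists of Andersen--Jantzen sheaves, so (b) implies that $\fE \subset \fW$. By Lemma~\ref{lem:free} and Proposition~\ref{prop:generate}, $\fW = \fA$. Lemma~\ref{lem:bricks} now says that every object of $\fA$ has finite length and that the simple objects are the $\Sigma_\lambda\la n\ra$. They are pairwise nonisomorphic by Lemma~\ref{lem:schur}.

Condition~\eqref{it:qh-factors} of Definition~\ref{defn:qhered} is statement (a). If $\mu \not\ge \lambda$, then $\Sigma_\mu \in \fD_{\not\ge\lambda}$ by (c), so Proposition~\ref{prop:orth}\eqref{it:orth} gives
\[
\uHom^i(\Delta_\lambda, \Sigma_\mu) = \uHom^i(\Sigma_\mu, \nabla^\lambda) = 0 \qquad\text{for all $i$.}
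\]
This implies condition~\eqref{it:qh-ext}, because $\Ext^i_\fA$ agrees with $\Hom^i$ for $i = 0,1$ in the heart of any $t$-structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dereq}]
By Lemma~\ref{lem:free}, Theorem~\ref{thm:abstract} applies to the perverse $t$-structure, in both the graded and the ungraded case.
\end{proof}

\begin{rmk}
The last proof uses neither Section~\ref{sect:aj} nor Theorem~\ref{thm:main}. It applies without change when $\cN$ is replaced by any irreducible affine Gorenstein variety on which a linear algebraic group acts with finitely many orbits, all of even codimension.
\end{rmk}

\end{document}
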